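# Exact Finite-Size Scaling Function of the Superfluid–Mott-Insulator Transition above the Upper Critical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modified finite-size scaling is proved for the $z=2$ transition of the single-component Bose–Hubbard model in every dimension $d\ge3$. The proof covers both edges of each Mott lobe at sufficiently small $t/U$, and the edge of the empty phase at all $t/U$. The scaling functions of the free energy, compressibility, susceptibility and superfluid density are obtained in closed form, and they differ from the large-$N$ result. They hold throughout $L^2\lesssim\beta\ll L^d$, and not only for $\beta\sim L^2$. The crossover at $\beta\sim L^d$ is also determined.

## I. Introduction

Bosons in an optical lattice turn from a superfluid into a Mott insulator as the lattice is deepened [1]. The standard description is the Bose–Hubbard (BH) model. Away from the tips of its Mott lobes, the transition has dynamical exponent $z=2$ and upper critical dimension two [2]. In three dimensions the interaction is therefore dangerously irrelevant, and finite systems call for modified finite-size scaling (MFSS) [3].

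For this transition Kato and Kawashima [4] proposed
$$F_s\sim\tilde Y_F\big(\delta L^{(d+2)/2},\ \eta L^{3(d+2)/4},\ \beta/L^2\big),\tag{1}$$
where $\delta$ is the distance from the critical point and $\eta$ is the ordering field. They derived the corresponding susceptibility for an $N$-component model with $N\to\infty$, at the edge of the empty phase. For $N=1$ they tested Eq. (1) by quantum Monte Carlo simulation on the first Mott lobe. They concluded that it applies only when $\beta t/L^2$ is of order one.

Several related results are available.

- Brézin and Zinn-Justin [5] obtained classical scaling functions by keeping only the uniform mode. Their profile has been proved for the hierarchical $|\varphi|^4$ model [6] and, at the critical point, for the weakly coupled lattice model [7]; see also [8].
- Langheld *et al.* [9] developed a scaling theory for quantum transitions. Their conjecture for the finite-size gap gives $L^{-d}$ in the present case.
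- Rançon and Dupuis [10] treated the doped Mott insulator as a dilute gas of quasiparticles by the functional renormalization group.
- Rigorous work gives bounds on the Mott phases [11] and the ground-state energy of the dilute BH gas [12]. A one-mode description of the condensate has been proved for the mean-field Bose gas [13].

As far as we know, Eq. (1) has not been proved for any finite $N$.

Here we prove it for $N=1$, including the edges of filled Mott lobes, and compute the scaling function. The function is the two-component zero-mode integral of Ref. [5]. We derive it from the quantum Hamiltonian with no mean-field, large-$N$ or scaling assumption.

The model is defined in Sec. II. Section III states the results, Sec. IV proves them, and Sec. V discusses their scope. Two technical lemmas are proved in the Appendices.

## II. Bose–Hubbard model

On the periodic hypercubic lattice with $V=L^d$ sites, $d\ge3$, let
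$$H=-J\sum_{\langle ij\rangle}\big(e^{\mathrm i\theta_{ij}}b_i^\dagger b_j+e^{-\mathrm i\theta_{ij}}b_j^\dagger b_i\big)+\frac U2\sum_in_i(n_i-1)-\mu\sum_in_i-\eta\sum_i(b_i+b_i^\dagger).\tag{2}$$
Here $J=t/2d>0$ and $U>0$. The twist is $\theta_{ij}=\theta$ for $j=i+e_1$ and zero in the other directions. Occupation numbers are not truncated.

With $\Xi=\mathrm{Tr}\,e^{-\beta H}$ and $F=-\ln\Xi$, the observables of Ref. [4] are
$$\rho=-\frac{\partial_\mu F}{\beta V},\qquad\kappa=\frac{\partial_\mu\rho}{\rho^2},\qquad\chi=-\frac{\partial_\eta^2F}{2\beta V},\qquad\rho_S=\frac{\partial_\theta^2F}{2\beta VJ},\tag{3}$$
all evaluated at $\eta=\theta=0$.

An edge of a lobe is labelled by the filling $m$ and a sign $\sigma$. The upper edge has $\sigma=+1$ and $m\ge0$. The lower edge has $\sigma=-1$ and $m\ge1$. Put $\bar m=\max(m,m+\sigma)$. At $J=0$ the edge lies at $\mu_0=(\bar m-1)U$.

We assume throughout:

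> Either $m=0$ and $J$ is arbitrary, or $m\ge1$ and $J<J_0U$, where $J_0=J_0(m,d)>0$ is a small constant.

## III. Modified finite-size scaling of the single-component model

Five constants, independent of $L$ and $\beta$, enter the result. They are the energy density $e_0$ of the insulator, the phase boundary $\mu_c$, the coefficient $D$ of the quasiparticle dispersion $Dp^2$, the quasiparticle weight $w$, and the two-body coupling $g$. Set $\delta=\sigma(\mu-\mu_c)$ and
$$n_*=\sqrt{\frac V{\beta g}},\quad x=\beta\delta n_*,\quad h=\beta\eta\sqrt{wVn_*},\quad\vartheta=\theta\sqrt{\beta Dn_*},\quad y=\frac{\beta D}{L^2}.\tag{4}$$
For a single boson mode $c$, define
$$\mathsf K(x,h)=\frac{c^{\dagger2}c^2}{2n_*^2}-\frac{x\,c^\dagger c}{n_*}-\frac{h(c+c^\dagger)}{\sqrt{n_*}},\qquad\Theta(x,h)=\mathrm{Tr}\,e^{-\mathsf K(x,h)}.\tag{5}$$
Also let $\mathcal Z(y)=\prod_{k\in\mathbb Z^d\setminus\{0\}}(1-e^{-4\pi^2y|k|^2})^{-1}$.

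**Theorem 1.** *There are constants $e_0,\mu_c$ and $D,w,g>0$ with the following property. Let $L\to\infty$ with $C^{-1}L^2\le\beta\le CL^d$, with $x,h,\vartheta$ bounded, and with $h\vartheta=0$. Then*
$$F=\beta V(e_0-m\mu)-\ln\mathcal Z(y)-\ln\Theta(x-\vartheta^2,h)+o(1).\tag{6}$$
*The error is uniform in these parameters and for $J$ in compact subsets of the allowed range. It remains $o(1)$ after any number of derivatives in $(x,h)$ at $\vartheta=0$, or in $(x,\vartheta)$ at $h=0$. If $\beta/L^d\to0$, then $\Theta$ may be replaced by $n_*\Phi$, where*
$$\Phi(x,h)=\int_{\mathbb C}\frac{d^2\varphi}\pi\,e^{x|\varphi|^2-|\varphi|^4/2+2h\,\mathrm{Re}\,\varphi}.\tag{7}$$

At fixed $y$ we have $x\propto\delta L^{(d+2)/2}$ and $h\propto\eta L^{3(d+2)/4}$. Equation (6) is thus Eq. (1), with an additive term $-\ln n_*$ that does not depend on $\delta$ or $\eta$.

Let $\omega_d=\int\frac{d^dp}{(2\pi)^d}\,[2\sum_k(1-\cos p_k)]^{-1}$. For $m=0$ the constants are
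$$\mu_c=-t,\qquad D=J,\qquad w=1,\qquad g^{-1}=U^{-1}+\omega_d/2J.$$
For $m\ge1$ they are
$$\mu_c=\mu_0-\sigma\bar mt+O(t^2/U),\quad D=\bar mJ+O(J^2/U),\quad w=\bar m+O(J/U),$$
$$g=\frac{2\bar mJ}{\omega_d}\Big[1+O\big(\sqrt{J/U}\big)\Big].\tag{8}$$
The function $\mu_c(t)$ is analytic with nonzero slope. Since the theorem is uniform in $J$, the transition may also be crossed by varying $t$, as in the simulations of Ref. [4].

Differentiating Eq. (6) gives, for $L^2\lesssim\beta\ll L^d$ and with relative errors $o(1)$,
$$\rho-m=\frac{\sigma Y(x)}{\sqrt{g\beta V}},\qquad\frac{\partial\rho}{\partial\mu}=\frac{Y'(x)}g,\qquad\chi=w\sqrt{\frac{\beta V}g}\,Y(x),\qquad\rho_S=\frac DJ\frac{Y(x)}{\sqrt{g\beta V}}.\tag{9}$$
Here
$$Y(x)=\partial_x\ln\Phi(x,0)=x+\sqrt{\frac2\pi}\,\frac{e^{-x^2/2}}{\mathrm{erfc}(-x/\sqrt2)},\tag{10}$$
and we used $\partial_h^2\ln\Phi|_{h=0}=2Y$. For $m\ge1$ it follows that $\kappa=Y'(x)/(m^2g)$.

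The low-lying spectrum is determined as well.

**Theorem 2.** *Under the same conditions, compare the ordered eigenvalues of $\beta[H-V(e_0-m\mu)]$ with those of*
$$\mathsf K(x-\vartheta^2,h)+\beta D\sum_{p\ne0}p^2\,\hat c_p^\dagger\hat c_p ,$$
*where the $\hat c_p$ are further independent boson modes. The difference of the $k$th eigenvalues tends to zero, uniformly over all $k$ for which either eigenvalue is below a fixed bound.*

Take $\beta=V$ and $\delta=\eta=\theta=0$. The energy levels, measured from the ground state, are then $L^{-d}[gn(n-1)/2+o(1)]$ for $n=0,1,2,\dots$. This confirms the energy scale conjectured in Ref. [9] for this transition.

## IV. Reduction to a single anharmonic mode

We set $U=1$. The letters $c,C$ without indices denote positive constants independent of $L$. To prove uniformity it suffices to treat an arbitrary sequence of parameters along which $J$ converges.

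### A. Dressed Hamiltonian

Define the charges $q_i=\sigma(n_i-m)$ and $Q=\sum_iq_i$. Let $H_0=\sum_i\frac12q_i(q_i-1)$, and let $JK$ be the hopping term. At $\eta=0$,
$$H=V\big[\tfrac12m(m-1)-m\mu\big]+H_0+JK-\sigma(\mu-\mu_0)Q.\tag{11}$$

Call a site *empty* if $q_i=0$, *light* if $q_i=1$, and *heavy* otherwise. Only heavy sites contribute to $H_0$, each by at least $1$. Let $\Omega$ be the state with all sites empty. Put $a_i=|q_i{=}0\rangle\langle q_i{=}1|$ and $N_\ell=\sum_ia_i^\dagger a_i$. Let $\Pi$ project onto the configurations with no heavy site.

For a connected set $X$ of sites, let $N_X=\sum_{i\in X}n_i$. We use the following projections, acting on $X$:

- $P_X^0$ projects onto the empty state $\Omega_X$.
- $P_X$ projects onto the span of $\Omega_X$ and all $a_i^\dagger\Omega_X$, and $\bar P_X=1-P_X$.
- $\Gamma_X\ge\bar P_X$ projects onto the orthogonal complement of $\Omega_X$ and $\sum_{i\in X}a_i^\dagger\Omega_X$.

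For an operator on $X$, let $\|O_X\|_{\rm S}$ be the supremum of its absolute row and column sums in the occupation basis. This dominates the operator norm. Put $[\![O_X]\!]=\|O_X(1+N_X)^{-1}\|_{\rm S}$. All families of local operators below are translation covariant.

**Lemma 1.** *For complex $|J|<J_0$ and $|\theta|<1$ there is an invertible $\mathcal U$, commuting with $Q$ and with translations, and unitary for real $J,\theta$, such that*
$$\mathcal U^{-1}(H_0+JK)\,\mathcal U=Ve_L+H_0+\sum_{i,j}\tau_L(i-j)a_i^\dagger a_j+\sum_XW_X.\tag{12}$$
*The terms on the right are holomorphic in $(J,\theta)$ and have the following properties.*

*(a) $W_X=\bar P_XW_X\bar P_X$ conserves $N_X$ and is independent of $L$ for $|X|<L/2$. Moreover,*
$$\sum_{X\ni0}e^{|X|}[\![W_X]\!]+\sum_re^{|r|}|\tau_L(r)|\le C|J|.$$

*(b) Up to $O(e^{-cL})$, $e_L$ equals a number $e_\infty$ independent of $L$ and $\theta$. To the same accuracy, the Fourier transform $\hat\tau_L(p)$ equals $\epsilon_c+\epsilon(p\pm\theta e_1)$. Here $\epsilon$ is analytic, has cubic symmetry, and satisfies $\epsilon(0)=0$.*

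*(c) For real $J$ and $\theta=0$, $\tau_L$ is real and even. Up to $O(J^2)$ in the norms of (a), $\tau_L(r)=-\bar mJ\delta_{|r|,1}$, and $W$ consists of bond terms with no matrix elements between configurations free of heavy sites.*

*(d) For real $J$ and $\theta=0$,*
$$\mathcal U^\dagger\sum_i(b_i+b_i^\dagger)\,\mathcal U=\sqrt{w_L}\sum_i(a_i+a_i^\dagger)+\sum_X(O_X+O_X^\dagger).$$
*Here $O_X$ changes $N_X$ by one, $P_XO_XP_X=0$, and $\sum_{X\ni0}e^{|X|}[\![O_X]\!]\le C$. Also $w_L\to w=\bar m+O(J)$.*

*For $m=0$ one may take $\mathcal U=1$, with no restriction on $J$.*

The proof is in Appendix A. We define $e_0=\frac12m(m-1)+e_\infty$ and $\mu_c=\mu_0+\sigma\epsilon_c$, and we define $D$ by $\epsilon(p)=Dp^2+O(p^4)$.

At $\theta=0$, subtract $Ve_L+\hat\tau_L(0)Q$ from Eq. (12). With $k(r)=-\tau_L(r)$, the result is
$$\hat H=H_0+\frac12\sum_{i\ne j}k(i-j)(a_i-a_j)^\dagger(a_i-a_j)+\sum_XW_X=H_0+\sum_XH_X.\tag{13}$$
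The single-site terms $-\hat\tau_L(0)(q_i-a_i^\dagger a_i)$, which act only on heavy sites, have been absorbed into $W$. In the last expression, each pair term is assigned to a shortest path joining $i$ and $j$. Then $H_X=\Gamma_XH_X\Gamma_X$, and $\sum_{X\ni0}|X|^s[\![H_X]\!]\le C_s$ for every $s$.

### B. Energy bounds

We compare $\hat H$ with
$$\mathcal E=\bar mJ\sum_{\langle ij\rangle}(a_i-a_j)^\dagger(a_i-a_j)+H_0.$$
Let $\mathcal E_X$ be the sum of the terms of $\mathcal E$ contained in $X$.

The operator $\mathcal E$ preserves the positions and charges of the heavy sites. Once these are fixed, its kinetic part is the quadratic form of $\bar mJT_0$, where $T_0$ is the kinetic energy of free bosons with the lattice Laplacian. The form is restricted to wave functions that vanish when two particles coincide or a particle occupies a heavy site.

**Lemma 2.** *The following inequalities hold:*
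$$(1+N_X)\Gamma_X\le C(1+J^{-1})|X|^3\mathcal E_X,\tag{14}$$
$$c\,\mathcal E\le\hat H\le C\mathcal E,\tag{15}$$
$$N_\ell(N_\ell-1)\le CV\mathcal E.\tag{16}$$

*Proof.* If $X$ contains a heavy site, then $\mathcal E_X\ge1$. Otherwise use $\sum_X|f|^2\le|X|^2\sum_X|\nabla f|^2$, which holds when $f$ has zero mean or vanishes somewhere in $X$. The first case handles one light particle. The second handles two or more, by fixing all particles but one. Hence $\Gamma_X\le(1+J^{-1})|X|^2\mathcal E_X$. Since $N_X\le(m+1)|X|+2H_{0,X}$, Eq. (14) follows.

For $m=0$ we have $\hat H=J\sum_{\langle ij\rangle}(b_i-b_j)^\dagger(b_i-b_j)+H_0$. Equation (15) then follows from $(b_i-a_i)^\dagger(b_i-a_i)\le2H_{0,\{i\}}$.

For $m\ge1$, the $O(J^2)$ terms of $\hat H-\mathcal E$ are bounded by $CJ\mathcal E$, by Eq. (14). Each first-order term has a heavy site on at least one side. By Cauchy–Schwarz, its expectation is at most $CJ\langle H_{0,X}\rangle^{1/2}\langle\mathcal E_X/J\rangle^{1/2}$. Therefore
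$$\pm(\hat H-\mathcal E)\le C\sqrt J\,\mathcal E,\tag{17}$$
which gives Eq. (15) when $J_0$ is small.

For Eq. (16) we use a cell argument in the spirit of Ref. [14]. Given $n\ge2$ light particles, divide the torus into $\lfloor(n/2)^{1/d}\rfloor^d$ boxes of aspect ratio at most $2$. Each has volume at most $CV/n$.

In $d\ge3$, the effective resistance between two points of such a box is bounded. A function that vanishes somewhere in the box therefore obeys $\sum|f|^2\le C(V/n)\sum|\nabla f|^2$. Apply this to each particle that shares its box with another. At least $n/2$ particles do so, and the kinetic energy is at least $cn^2/V$. ∎

Lemma 2 shows that $\mu_c$ is the true phase boundary, up to the exponentially small shift in Lemma 1(b). For small $\delta<0$, $\Omega$ is the unique gapped ground state of $\hat H-\delta Q$. For $\delta>0$, the uniform state of $n$ light particles has energy at most $Cn^2/V-\delta n$. Since $\hat H\ge0$, the ground state then has positive charge density.

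### C. Comparison with free quasiparticles

Let $\mathcal F$ be a boson Fock space over the torus, with site operators $c_i$ and Fourier modes $\hat c_p$. Put $\hat n_0=\hat c_0^\dagger\hat c_0$ and
$$T=\sum_p\epsilon_L(p)\hat c_p^\dagger\hat c_p,\qquad\epsilon_L(p)=\hat\tau_L(p)-\hat\tau_L(0).$$
By Lemma 1(c), $cp^2\le\epsilon_L(p)\le Cp^2$.

Define a map $I$ from $\mathcal F$ to the BH Hilbert space. It turns each occupied site into a light site, and it annihilates configurations with a multiply occupied site. Then $II^\dagger=\Pi$, and a single-site computation gives
$$a_i^\dagger I=Ic_i^\dagger,\qquad a_iI=Ic_i-a_i^\dagger Ic_i^2.\tag{18}$$

We compare the operators
$$G=\beta\hat H,\qquad G'=\beta\Big[T+\frac g{2V}\hat n_0(\hat n_0-1)\Big],$$
where $g$ is defined in Appendix B. Let $\mathbb P_M$ and $\mathbb P_M'$ be their spectral projections onto $[0,M]$. From now on, constants may depend on $M$ unless the dependence is displayed. Put $\lambda=n_*/V$, so that $V\lambda^2=1/(\beta g)$.

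Lemma 2 gives
$$\|(1-\Pi)\psi\|^2\le\frac C\beta\langle\psi,G\psi\rangle,\qquad\langle I^\dagger\psi,G'I^\dagger\psi\rangle\le C\langle\psi,G\psi\rangle.\tag{19}$$

The range of $\mathbb P'_M$ is invariant under each $c_i$, and on it $\hat n_0\le Cn_*$. Only boundedly many modes $p\ne0$ can be occupied, each by boundedly many particles. None is occupied unless $\beta\le CL^2$, and in that case $n_*\to\infty$. Consequently
$$\|c_i\mathbb P'_M\|\le C\lambda^{1/2},\quad\|(c_i-V^{-1/2}\hat c_0)\mathbb P'_M\|=o(\lambda^{1/2}),\quad\|(c_i-c_j)\mathbb P'_M\|\le C\lambda,\tag{20}$$
where $i,j$ are neighbors in the last bound. Together with Eq. (18), this gives for normalized $\phi=\mathbb P'_M\phi$
$$\|\phi-I^\dagger I\phi\|^2\le\frac C\beta,\qquad\|(a_i-a_j)I\phi\|\le C\lambda,\qquad\langle I\phi,GI\phi\rangle\le C.\tag{21}$$

The central estimate, proved in Appendix B, is the following.

**Lemma 3.** *For every $M$, $\ \|\mathbb P'_M(G'I^\dagger-I^\dagger G)\mathbb P_M\|\to0$.*

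### D. Chemical potential, field and twist

Put $x'=x-\vartheta^2$ and $\hat a_p=V^{-1/2}\sum_je^{-\mathrm ip\cdot j}a_j$. We claim that
$$\mathsf G:=\beta\,\mathcal U^{-1}[H-V(e_0-m\mu)]\,\mathcal U=G+B+\mathrm{Err},\qquad B=-\frac{x'N_\ell}{n_*}-\frac{h(\hat a_0+\hat a_0^\dagger)}{\sqrt{n_*}},\tag{22}$$
with $|\langle\psi,\mathrm{Err}\,\psi\rangle|\le o(1)\langle\psi,(G+1)\psi\rangle$.

We use repeatedly that $n_*\ge c$ and that $N_\ell^2/n_*^2\le C(G+1)$, which follows from Eq. (16). The exponentially small terms of Lemma 1(b) and the difference $w_L-w$ are then negligible. So is the replacement of $Q$ by $N_\ell$, since $|Q-N_\ell|\le2H_0\le CG/\beta$.

*Field.* By Lemma 1(d) and Eq. (14), for normalized $\psi$,
$$\sum_X|\langle\psi,O_X\psi\rangle|\le C\big(\langle\mathcal E\rangle+\sqrt{V\langle\mathcal E\rangle}\big).$$
Since $\beta|\eta|\le CV^{-1/2}$, these terms belong to Err.

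*Twist.* We have $|\theta|L\le CL^{(2-d)/4}\to0$. By Cauchy's estimate and Eq. (14), the twist changes $\sum_XW_X$ by at most $C|\theta|\mathcal E$ as a form. It changes the coefficient of $\hat a_p^\dagger\hat a_p$ by $D\theta^2+O(|\theta||p|+|\theta|^3)$. The allowed momenta satisfy $|p|\le CLp^2$, so the second term is bounded by $C|\theta|L\,\mathcal E$. Only $\beta D\theta^2N_\ell=\vartheta^2N_\ell/n_*$ survives.

This proves Eq. (22). At $h=0$ the argument also applies to bounded complex $x$ and $\vartheta$.

On $\mathcal F$, set
$$B'=-\frac{x'\hat n_0}{n_*}-\frac{h(\hat c_0+\hat c_0^\dagger)}{\sqrt{n_*}},\qquad\mathsf G'=G'+B'=\mathsf K(x',h)+\beta T.$$
The perturbations satisfy
$$B^2\le C(G+1),\qquad B'^2\le C(G'+1).\tag{23}$$
Moreover, $\Pi B\Pi=I\big[B'-x'n_*^{-1}\sum_{p\ne0}\hat c_p^\dagger\hat c_p\big]I^\dagger$. The last term in the bracket is bounded by $CL^2G'/(\beta n_*)=o(1)\,G'$.

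### E. Eigenvalues and partition function

*Proof of Theorem 2.* Fix $M'>M+1$. The restrictions of $G$ to $\mathbb P_M$ and of $G'$ to $\mathbb P'_{M'}-\mathbb P'_{M+1}$ have spectra separated by at least $1$. Lemma 3 therefore gives $\|(\mathbb P'_{M'}-\mathbb P'_{M+1})I^\dagger\mathbb P_M\|\to0$. Equation (19) gives $\|(1-\mathbb P'_{M'})I^\dagger\mathbb P_M\|^2\le CM/M'$. Letting $M'\to\infty$ after $L\to\infty$, we find
$$I_M:=\mathbb P'_{M+1}I^\dagger\mathbb P_M=I^\dagger\mathbb P_M+o(1).$$

Thus $I_M$ is asymptotically isometric on the range of $\mathbb P_M$, and $G'I_M-I_MG\to0$. By Eq. (23), the expectations of $B$ and $B'$ are Lipschitz in the norm on sets of bounded energy. Hence, uniformly for normalized $\psi=\mathbb P_M\psi$,
$$\langle I_M\psi,\mathsf G'I_M\psi\rangle=\langle\psi,(G+B)\psi\rangle+o(1).$$

Now let $\psi$ be a normalized vector in the span of the first $k$ eigenvectors of $\mathsf G$, with $E_k(\mathsf G)$ bounded above. Equations (22) and (23) give $\mathsf G\ge G/4-C$. So $E_k(\mathsf G)$ is also bounded below, and $\langle\psi,G\psi\rangle\le C$ with $C$ independent of $M$.

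Replacing $\psi$ by $\mathbb P_M\psi$ does not increase $\langle\psi,G\psi\rangle$. It changes the norm and the expectation of $B$ by $O(M^{-1/2})$. The min–max principle yields
$$E_k(\mathsf G')\le E_k(\mathsf G)+CM^{-1/2}+o(1).$$
The reverse inequality follows in the same way, with the map $\mathbb P_{M+1}I\mathbb P'_M$ and with Eq. (21) in place of Eq. (19). Let $M\to\infty$. Finally, $\epsilon_L(p)/Dp^2\to1$ for every mode that can be occupied at bounded energy. ∎

*Proof of Theorem 1.* Apply Eq. (16) and min–max to each fixed configuration of heavy sites. For every $s>0$ this gives
$$\mathrm{Tr}\,e^{-sG}\le(1+Ce^{-cs\beta})^V\,\mathrm{Tr}\,e^{-csG'}\le C_sn_*.\tag{24}$$
The eigenvalues of $\mathsf G$ or $\mathsf G'$ above $M$ therefore contribute at most $Ce^{-M/2}n_*$ to the trace, with $C$ independent of $M$. The remaining eigenvalues agree up to $o(1)$.

The trace for $\mathsf G'$ factorizes:
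$$\mathrm{Tr}\,e^{-\mathsf G'}=\Theta(x',h)\prod_{p\ne0}(1-e^{-\beta\epsilon_L(p)})^{-1}.$$
The product equals $\mathcal Z(y)[1+o(1)]$ by dominated convergence.

The Berezin–Lieb inequalities [15] bound $\Theta$ between the classical integrals of the lower and upper coherent-state symbols of $\mathsf K$. With amplitude $\sqrt{n_*}\,\varphi$, the lower symbol is $\frac12|\varphi|^4-x|\varphi|^2-2h\,\mathrm{Re}\,\varphi$. The upper symbol differs from it by $O((1+|\varphi|^2)/n_*)$. Hence $\Theta\ge n_*\Phi$, and $\Theta/n_*\to\Phi$ when $n_*\to\infty$. This proves Eqs. (6) and (7).

For the derivatives, consider the entire function $n_*^{-1}e^{\beta V(e_0-m\mu)}\Xi$. It is bounded on complex compact sets, uniformly in $L$:

- At $\vartheta=0$, all path weights are nonnegative, so $|\Xi(\mu,\eta)|\le\Xi(\mathrm{Re}\,\mu,|\eta|)$.
- At $h=0$, each particle-number sector is finite dimensional. Use the matrix inequality $|\mathrm{Tr}\,e^{-A}|\le\mathrm{Tr}\,e^{-(A+A^\dagger)/2}$ [16], together with Eqs. (22)–(24).

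The function $\Theta/n_*$ is bounded in the same way. Vitali's theorem then gives convergence of all derivatives. ∎

## V. Discussion and Summary

In our variables, the large-$N$ scaling function of Ref. [4] is $Y_\infty(x)=(x+\sqrt{x^2+4})/2$. It shares the asymptotes of $Y$, but no change of metric factors maps one function to the other. Indeed,
$$\frac{Y'(0)}{Y'(+\infty)}=1-\frac2\pi,\qquad\frac{Y_\infty'(0)}{Y_\infty'(+\infty)}=\frac12.$$
The function $Y$ is the same for every lobe, edge and dimension covered here. The relation $\rho_S=\chi/(\beta V)$ found at $N=\infty$ survives for $N=1$, with the extra factor $D/(Jw)$.

The restriction to $\beta t/L^2$ of order one is stronger than necessary. Equation (9) holds for all $L^2\lesssim\beta\ll L^d$, and its scaling function depends only on $\delta\sqrt{\beta V}$. The form changes at $\beta\sim L^d$, where $n_*$ is of order one and the discreteness of the particle number matters.

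At $\delta=0$, Eq. (9) gives $\chi\propto L^{(d+2)/2}y^{1/2}$. The spurious law $\chi\sim T^{-5/4}$ in $d=3$, discussed in Ref. [4], would require $y^{5/4}$ instead. It therefore does not follow from the actual scaling function.

Two limitations remain. For $m\ge1$ we have not estimated $J_0$, so we do not claim to reach the coupling simulated in Ref. [4]. We have also not treated $\beta\ll L^2$. Comparing the thermal density $T^{d/2}$ with $(\beta V)^{-1/2}$ suggests that Eq. (9) persists for $\beta\gg L^{d/(d-1)}$, but this is a heuristic estimate only.

In summary, MFSS is exact for the single-component BH model under the conditions of Sec. II. Its scaling functions are given by Eqs. (6)–(10), with all microscopic information contained in $e_0,\mu_c,D,w$ and $g$.

## Appendix A: Construction of the dressing transformation

We follow the KAM strategy of De Roeck and Schütz [17], who dress a gapped product state. Expansions for one-quasiparticle bands go back to Ref. [18]. Here the vacuum and the one-particle band are decoupled together, and the hopping is unbounded.

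### 1. Norms and decomposition

For families indexed by connected sets, put
$$\|O\|_\xi=\sum_{X\ni0}|X|^2e^{\xi|X|}[\![O_X]\!],\qquad2\le\xi\le3.$$
Let $\|S\|^\circ_\xi$ be the same sum with $\|S_X\|_{\rm S}$ in place of $[\![S_X]\!]$. A product of overlapping terms is labelled by the union of their labels.

If $S_X$ conserves $N_X$, then $[\![\,[S_X,O_{X'}]\,]\!]\le2\|S_X\|_{\rm S}[\![O_{X'}]\!]$. The weights are submultiplicative on overlapping sets. Summing over overlaps costs a factor $|X|$ or $|X'|$, which is absorbed by lowering $\xi$. Iterating with equal losses gives
$$\|\mathrm{ad}_S^kO\|_{\xi-\Delta}\le k!\,\big(C\|S\|_\xi^\circ/\Delta\big)^k\|O\|_\xi.\tag{A1}$$

For a configuration $\alpha$, let $\mathrm{supp}\,\alpha$ be its set of nonempty sites and $E_\alpha$ its eigenvalue of $H_0$. Define
$$a_\alpha^\dagger=\prod_{i\in\mathrm{supp}\,\alpha}|\alpha_i\rangle\langle0|_i.$$
These operators commute with one another. For $v=\sum_\alpha v_\alpha|\alpha\rangle$, write $\hat v=\sum_\alpha v_\alpha a_\alpha^\dagger$.

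For a charge-conserving $O_X$, set
$$u(O_X)=\bar P_XO_X\Omega_X,\qquad u_i(O_X)=\bar P_X[O_X,a_i^\dagger]\Omega_X.$$
Every configuration occurring in these vectors has charge $0$ or $1$ and contains a heavy site. Define
$$\mathcal B^+O_X=\hat u+\sum_{i\in X}\hat u_ia_i,\qquad\mathcal BO_X=\mathcal B^+O_X+(\mathcal B^+O_X^\dagger)^\dagger.$$

One checks directly that $u(\mathcal BO)=u(O)$ and $u_i(\mathcal BO)=u_i(O)$, so $\mathcal B$ is a projection. Thus $O_X$ is the sum of $\mathcal BO_X$, a constant, and a *reduced* operator. By reduced we mean that the operator and its adjoint annihilate $\Omega_X$ and preserve the span of the $a_i^\dagger\Omega_X$. Each of the three parts is bounded by $C|X|^2[\![O_X]\!]$.

### 2. One step of the iteration

Consider $H_0+A+R$, where $A$ is reduced, $\|A\|_\xi$ is small, and $R=\mathcal BR$. Put $\tau^X_{ji}=\langle\Omega,a_jA_Xa_i^\dagger\Omega\rangle$ and $\tau=\sum_X\tau^X$.

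For $S^+=\hat v+\sum_i\hat v_ia_i$, we have $S^+\Omega=v$ and $S^+a_i^\dagger\Omega=a_i^\dagger v+v_i$. The condition $\mathcal B^+([H_0+A,S^+]+R)=0$ therefore reads
$$(H_0+A)v=-u(R),$$
$$(H_0+A)v_i-\sum_j\tau_{ji}v_j=-u_i(R)-\sum_{X\ni i}\Big([A_X,a_i^\dagger]-\sum_j\tau_{ji}^Xa_j^\dagger\Big)v.\tag{A2}$$

We solve these equations label by label, among vectors whose configurations all contain a heavy site. This class is preserved because $A$ is reduced. We use the norm $V^{-1}\sum_Xe^{\xi|X|}\|v_X\|_{\ell^1}$, summed also over $i\in X$ for the $v_i$.

Suppose $\alpha$ has charge at most $2$ and contains a heavy site. Its light sites must be compensated by negative charges, so
$$\sum_{i\in\mathrm{supp}\,\alpha}(1+|\alpha_i|)\le CE_\alpha.\tag{A3}$$
Both $A_X$ and the bracket in Eq. (A2) annihilate $\Omega_X$. They therefore annihilate $|\alpha\rangle$ unless $X$ meets $\mathrm{supp}\,\alpha$. Also $N_X\le m|X|+\sum_{i\in X}|\alpha_i|$ on $|\alpha\rangle$.

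By Eq. (A3), the maps defined by $A$ and by the bracket are thus bounded by $C\|A\|_\xi\|H_0v\|$, with no loss in $\xi$. The map $v_i\mapsto\sum_j\tau_{ji}v_j$ has norm at most $C\|A\|_\xi$. Since $H_0\ge1$ on these vectors, Neumann series solve first the equation for $v$ and then those for $v_i$. The norms of $H_0v$ and $(H_0v_i)_i$ are at most $C\|R\|_\xi$.

Set
$$S=S^+[A,R]-\big(S^+[A^\dagger,R^\dagger]\big)^\dagger.$$
The second term annihilates $\Omega$ and all $a_i^\dagger\Omega$, so it does not affect Eq. (A2). Hence $\mathcal B([H_0+A,S]+R)=0$, and
$$\|S\|^\circ_{\xi-\Delta}+\|[H_0,S]\|^\circ_{\xi-\Delta}\le C\Delta^{-3}\|R\|_\xi.$$
Since $\mathcal B$ fixes $[H_0,S]+R$, we obtain
$$e^{-S}(H_0+A+R)e^S=H_0+A+(1-\mathcal B)[A,S]+\sum_{k\ge1}(-\mathrm{ad}_S)^k\Big(\frac R{k!}+\frac{[H_0+A,S]}{(k+1)!}\Big).$$

Decompose the right side again, and keep the constants separately. By Eq. (A1) there is a fixed exponent $s$ such that, provided $C\Delta^{-s}\|R\|_\xi<1$,
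$$\|R^{\rm new}\|_{\xi-\Delta}\le C\Delta^{-s}\|R\|_\xi^2,\qquad\|A^{\rm new}-A\|_{\xi-\Delta}\le C\Delta^{-s}\big(\|A\|_\xi+\|R\|_\xi\big)\|R\|_\xi.$$

### 3. Convergence and properties

Start from the decomposition of $JK$, whose norm is $O(|J|)$, and take $\xi_k=2+2^{-k}$. The norms $r_k$ of the remainders obey $r_{k+1}\le C2^{sk}r_k^2$. For small $J_0$ they decay doubly exponentially.

Hence $\mathcal U=e^{S_0}e^{S_1}\cdots$ converges, and the final reduced interaction differs from the initial one by $O(J^2)$. Each step is holomorphic in $(J,\theta)$, and $S$ is anti-Hermitian for real parameters. Setting
$$W_X=A_X-\sum_{i,j\in X}\tau^X_{ij}a_i^\dagger a_j$$
gives Eq. (12) and the bounds in (a).

A term labelled $X$ depends only on the hopping terms inside $X$. If $|X|<L/2$, it is therefore the same as on $\mathbb Z^d$. On such a set the twist is a gauge transformation, under which every step is covariant. The remaining terms are $O(e^{-cL})$. Since the construction also respects the lattice symmetries, this completes (a) and proves (b).

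At $\theta=0$ and real $J$, all matrices are real. At first order, the only configuration on a bond that lies in the range of $\bar P_X$ and has no heavy site is the one with two light sites. Its diagonal matrix element vanishes. This proves (c).

For (d), take whichever of $\sum_ib_i$ and $\sum_ib_i^\dagger$ lowers $Q$, and apply Eq. (A1) at every step. From each resulting term $\tilde O_X$, subtract $\sum_{i\in X}\langle\Omega,\tilde O_Xa_i^\dagger\Omega\rangle a_i$. The subtracted terms sum to $\sqrt{w_L}\sum_ia_i$, and the remainders satisfy $P_XO_XP_X=0$.

For $m=0$ the hopping is already reduced, so no iteration is needed. ∎

## Appendix B: Two-body problem and proof of Lemma 3

### 1. Definition of $g$

Let $f$ be a translation-invariant function on the finite configurations of charge $2$ in $\mathbb Z^d$. Its *pair part* is $\varphi(r)=f(\{0,r\})$, the value on two light sites, with $\varphi(0)=0$.

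Let $\mathfrak e$ and $\mathfrak h$ be the quadratic forms of $\mathcal E$ and of the infinite-volume $\hat H$, per unit volume. They are defined by keeping one local term from each translation class. The proofs of Eqs. (15) and (17) are sums of local inequalities, so both hold for these forms.

The form $\mathfrak e(f)$ equals $\bar mJ\|\nabla\varphi\|_2^2$ plus a heavy part. By Eq. (A3), the heavy part is comparable to $\sum E_\alpha|f(\alpha)|^2$, summed over translation classes.

Let $\mathcal K$ be the $\mathfrak e$-completion of the functions supported on finitely many classes. By the Sobolev inequality and a cutoff argument, $\mathcal K$ consists of the finite-energy functions with $\varphi\in\ell^{2d/(d-2)}$.

Let $\mathbf 1$ equal $1$ on pairs of light sites and $0$ otherwise. Let $f_*$ be the unique minimizer of $\mathfrak h$ on $\mathbf 1+\mathcal K$, and define
$$g=2\mathfrak h(f_*,f_*)=2\mathfrak h(\mathbf 1,f_*).\tag{B1}$$

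The minimum of $\mathfrak e$ on $\mathbf 1+\mathcal K$ is $\bar mJ/\omega_d$, since $1/\omega_d$ is the capacity of a point. Thus $g>0$, and Eq. (17) gives Eq. (8). By Lemma 1(a), $g$ is continuous in $J$.

For $m=0$, redefine $\varphi(0)$ as $\sqrt2$ times the amplitude of a doubly occupied site. Then $\mathfrak h=J\|\nabla\varphi\|_2^2+\frac U2|\varphi(0)|^2$. Minimizing gives $g^{-1}=U^{-1}+\omega_d/2J$, in agreement with Ref. [12].

### 2. Reduction to matrix elements

The operator in Lemma 3 conserves charge. In each charge sector, $\mathbb P'_M$ has bounded rank. So does $\mathbb P_M$, because Eq. (19) makes $\mathbb P'_{M'}I^\dagger$ injective on its range for large fixed $M'$. It therefore suffices to estimate single matrix elements along an arbitrary sequence.

Let $\psi$ be a normalized joint eigenvector of $\hat H$, $Q$ and the translations, with energy $E\le M/\beta$. Let $\phi=\mathbb P'_M\phi$ be a normalized plane-wave occupation state with kinetic energy $T_\phi$ and with $n_0$ particles at $p=0$. We may assume that $\psi$ and $\phi$ have the same charge and total momentum. We must show
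$$\Big[E-T_\phi-\frac{g\,n_0(n_0-1)}{2V}\Big]\langle I\phi,\psi\rangle=o(V\lambda^2).\tag{B2}$$

Translation invariance gives $\langle\psi,\mathcal E_X\psi\rangle\le C|X|\lambda^2$. Combining this with Eqs. (14), (20) and (21), we get
$$\|\Gamma_X\psi\|\le C|X|^2\lambda,\quad\|\Gamma_XI\mathbb P'_M\|\le C|X|^2\lambda,\quad\|(1-P_X^0)I\mathbb P'_M\|\le C|X|\lambda^{1/2}.\tag{B3}$$
If $\alpha$ is supported in $X$ and has charge at least $2$, the range of $a_\alpha^\dagger$ lies in that of $\Gamma_X$. Hence, for any vector $\zeta$,
$$|\langle a_\alpha^\dagger\zeta,\psi\rangle|\le C|X|^2\lambda\|\zeta\|.\tag{B4}$$

For $\alpha$ of charge $2$, define
$$\phi'=\frac{\hat c_0^2\phi}{n_*},\qquad f_L(\alpha)=\frac{\langle a_\alpha^\dagger I\phi',\psi\rangle}\lambda,\qquad\gamma_L=\frac{n_0(n_0-1)}{n_*^2}\langle I\phi,\psi\rangle.$$
The norm of $\phi'$ is bounded, and so is $\gamma_L$. The function $f_L$ is translation invariant, and $|f_L(\alpha)|\le C|X|^2$ whenever $\mathrm{supp}\,\alpha\subset X$. Pass to a subsequence on which $f_L\to f$ pointwise and $\gamma_L\to\gamma$. We shall prove that $f=\gamma f_*$.

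### 3. Finite energy and behavior at infinity

Fix a cube $X$, and write $P_X^0I\phi'=\Omega_X\otimes\zeta$. The partial inner product of $\zeta$ with $\psi$ is a vector $\psi_X$ on $X$ of charge $2$. It satisfies
$$\langle\psi_X,\mathcal E_X\psi_X\rangle\le\|\zeta\|^2\langle\psi,\mathcal E_X\psi\rangle\le C|X|\lambda^2.$$
By Eqs. (B3) and (B4), $\psi_X(\alpha)/\lambda\to f(\alpha)$.

Each nonnegative term of $\mathfrak e(f)$ has a number of translates inside $X$ that is asymptotic to $|X|$ as the cube grows. Dividing by $|X|$ and using Fatou's lemma gives $\mathfrak e(f)<\infty$.

By Eq. (18) and momentum conservation, the pair part of $f_L$ is
$$\varphi_L(r)=\frac1{\lambda V}\sum_pe^{\mathrm ip\cdot r}\langle\hat c_p^\dagger\hat c_{-p}^\dagger\phi',I^\dagger\psi\rangle.$$
This formula also holds at $r=0$. The $p=0$ term equals $\gamma_L$.

The other vectors $\hat c_p^\dagger\hat c_{-p}^\dagger\phi'$ have bounded norms and are orthogonal apart from the identification $p\leftrightarrow-p$. They are eigenvectors of $T_0$ with eigenvalue at least $cp^2$. Bessel's inequality gives
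$$\|\nabla\varphi_L\|_2^2\le\frac C{\lambda^2V}\langle I^\dagger\psi,T_0I^\dagger\psi\rangle\le C.$$
The Sobolev inequality for mean-zero functions on the torus has a constant independent of $L$. Thus $\varphi_L-\gamma_L$ is bounded in $\ell^{2d/(d-2)}$, and $f-\gamma\mathbf 1\in\mathcal K$.

### 4. Scattering equation

Fix $\alpha$ of charge $2$, and test the eigenvalue equation against $a_\alpha^\dagger I\phi'$:
$$E\lambda f_L(\alpha)=E_\alpha\lambda f_L(\alpha)+\sum_X\langle H_Xa_\alpha^\dagger I\phi',\psi\rangle.\tag{B5}$$

Suppose first that $X$ meets $\mathrm{supp}\,\alpha$. Choose a connected set $Z\supset X\cup\mathrm{supp}\,\alpha$ with $|Z|\le|X|+C_\alpha$, and split $I\phi'$ by $P_Z^0$. The vector $H_Xa_\alpha^\dagger(1-P_Z^0)I\phi'$ lies in the range of $\Gamma_Z$. Equations (B3) and (B4) then give, for a fixed $s$,
$$\langle H_Xa_\alpha^\dagger I\phi',\psi\rangle=\lambda\sum_{\alpha'}\langle\alpha|H_X|\alpha'\rangle f_L(\alpha')+O\big(|X|^s[\![H_X]\!]\lambda^{3/2}\big).$$
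These errors are summable over $X$.

The sum over sets $X$ disjoint from $\mathrm{supp}\,\alpha$ is unchanged when $\alpha$ is translated. We may therefore average over translations. The sum becomes
$$\frac1V\sum_X\langle H_X\,C_X^\dagger\,\Gamma_XI\phi',\ \Gamma_X\psi\rangle,\tag{B6}$$
where $C_X^\dagger$ is the sum of those $a_{\alpha+j}^\dagger$ whose supports avoid $X$.

Put $\zeta=\Gamma_XI\phi'$. Separating overlapping from nonoverlapping translates gives
$$\|C_X^\dagger\zeta\|^2\le C_\alpha V\|\zeta\|^2+\Big(\sum_j\|a_{\alpha+j}\zeta\|\Big)^2,$$
where $j$ runs over the same translates.

If $\alpha$ has a heavy site, then $a_{\alpha+j}\zeta=0$. Otherwise $\alpha+j$ consists of two light sites $i,i'$, and
$$\|a_{\alpha+j}\zeta\|\le\|\Gamma_XIc_ic_{i'}\phi'\|\le C|X|^2\lambda^2.$$
Since $V\lambda=n_*\le C\sqrt V$, we obtain $\|C_X^\dagger\zeta\|\le C|X|^2\lambda\sqrt V$. On $\zeta$ we also have $N_X\le(m+1)|X|$. Thus Eq. (B6) is $O(\lambda^2\sqrt V)=O(\lambda\beta^{-1/2})=o(\lambda)$.

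Divide Eq. (B5) by $\lambda$ and use $E\to0$. The result is $\mathfrak h(1_\alpha,f)=0$, where $1_\alpha$ is the indicator of the translation class of $\alpha$. These indicators span a dense subspace of $\mathcal K$. Since $f-\gamma f_*\in\mathcal K$ and $\mathfrak h$ is positive definite there, $f=\gamma f_*$.

### 5. Energy

For $S\subset X$, let $|S\rangle$ be the configuration whose nonempty sites are the light sites in $S$, and put $c_S=\prod_{i\in S}c_i$. Equations (13) and (18) give the exact identity
$$\hat HI\phi=IT\phi+\sum_{i\ne j}k(i-j)\,a_i^\dagger a_j^\dagger Ic_j^2\phi+\sum_X\sum_{\substack{S\subset X\\|S|\ge2}}\sum_\alpha\langle\alpha|W_X|S\rangle\,a_\alpha^\dagger P_X^0Ic_S\phi.$$

Take its inner product with $\psi$. By Eqs. (20) and (B4), the terms with $|S|\ge3$ total $O(V\lambda^{5/2})$. The number of subsets, $2^{|X|}$, is absorbed by the weight $e^{|X|}$ in Lemma 1(a).

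In the remaining terms, Eq. (20) gives $c_ic_j\phi=\lambda\phi'+o(\lambda)$, uniformly in $i$ and $j$. By Eq. (B3), dropping $P_X^0$ costs a further $O(V\lambda^{5/2})$. Dominated convergence yields
$$\frac{(E-T_\phi)\langle I\phi,\psi\rangle}{V\lambda^2}\longrightarrow\sum_{r\ne0}k(r)\varphi(r)+\sum_{X\ni0}\frac1{|X|}\sum_{\substack{S\subset X\\|S|=2}}\sum_\alpha\langle S|W_X|\alpha\rangle f(\alpha),$$
where $k$ and $W_X$ now denote their infinite-volume limits.

The right side is $\mathfrak h(\mathbf 1,f)$. To identify its kinetic part, note that $(a_0-a_r)\mathbf 1=(a_r^\dagger-a_0^\dagger)\Omega$, whose inner product with $(a_0-a_r)f$ is $2\varphi(r)$.

By Eq. (B1), $\mathfrak h(\mathbf 1,f)=\gamma g/2$. Since $V\lambda^2\gamma_L=n_0(n_0-1)\langle I\phi,\psi\rangle/V$, Eq. (B2) holds along the subsequence. The original sequence was arbitrary, so Lemma 3 follows. ∎
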